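\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\bG}{{\mathbf{G}}}
\newcommand{\bL}{{\mathbf{L}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\tG}{{\tilde G}}
\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\tr}{{\operatorname{tr}}}
\newcommand{\rk}{{\operatorname{rk}}}
\newcommand{\Nm}{{\operatorname{Nm}}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\GU}{{\operatorname{GU}}}
\newcommand{\SL}{{\operatorname{SL}}}
\newcommand{\PSL}{{\operatorname{PSL}}}
\newcommand{\PGL}{{\operatorname{PGL}}}
\newcommand{\Sp}{{\operatorname{Sp}}}
\newcommand{\SO}{{\operatorname{SO}}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\let\eps=\epsilon
\let\la=\lambda

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
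\newtheorem{thmA}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Intersecting sets in classical groups]
      {An Erd\H os--Ko--Rado theorem\\ for linear groups acting on subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the largest size of a subset of $\GL_n(q)$ or $\SL_n(q)$ in which
any two elements map some $t$-dimensional subspace to the same image. For all
$n$, $t$ and $q$ it is the order of the stabiliser of such a subspace. The
proof rests on a Murnaghan--Nakayama rule for character values on elements
with one long cycle.

We then show that, apart from finitely many pairs $(n,q)$, the sets of largest
size are cosets of maximal parabolic subgroups. This proves a conjecture of
Ernst and Schmidt, uniformly in $t$ and $q$. The same method gives an
Erd\H os--Ko--Rado theorem for the symplectic, orthogonal and unitary groups
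of large rank acting on singular points.
\end{abstract}

\maketitle

\section{Introduction}   \label{sec:intro}

A subset $\cF$ of a finite group $G$ acting transitively on a set $\Omega$ is
called \emph{intersecting} if $g^{-1}h$ has a fixed point for all
$g,h\in\cF$. Cosets of point stabilisers have this property. By analogy with
the Erd\H os--Ko--Rado theorem one asks whether they are the largest
intersecting sets, and whether there are others of the same size. The first
question has a positive answer for all 2-transitive groups, by a theorem of
Meagher, Spiga and Tiep \cite{MST}. For $\PGL_n(q)$ acting on projective
points the second one was settled by Meagher and Spiga \cite{MS11,MS14} when
$n\le3$, and by Spiga \cite{Sp19} in general. \par
Much less is known for actions of higher rank. Ellis \cite{El12} answered both
questions for the symmetric group $\fS_n$ acting on $t$-subsets, when $n$ is
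sufficiently large compared to~$t$. For $\GL_n(q)$ acting on $t$-dimensional
subspaces, Ernst and Schmidt \cite{ES23} obtained the expected bound, again
for $n$ sufficiently large compared to~$t$. They conjectured that for such $n$
it is only attained by cosets of stabilisers of subspaces of dimension $t$ or
$n-t$.
\medskip

Here we solve the first problem for the linear groups without any restriction
on the parameters:

\begin{thmA}   \label{thmA:bound}
 Let $q$ be a prime power, $1\le t<n$, and $\SL_n(q)\le G\le\GL_n(q)$. Let
 $P\le G$ be the stabiliser of a $t$-dimensional subspace of $\FF_q^n$. If
 $\cF\subseteq G$ is intersecting for the action on $t$-dimensional subspaces,
 then $|\cF|\le|P|$.
\end{thmA}

Our approach takes up the idea of L\"ubeck and Malle \cite{LM16}. The value of
a character at an element with a cycle of length $d$ can be read off from its
Lusztig restriction to the centraliser of the corresponding cyclic torus, and
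this restriction is given by removing hooks of length~$d$. So for large $d$
very few characters survive. In \cite{LM16} this is used on regular semisimple
elements, to produce zeroes of characters. We apply it to elements which are
irreducible on a subspace of codimension $k<t$ and arbitrary on a complement.
It turns out that, on average, these detect exactly one non-trivial constituent
of the permutation character. This leads to explicit weights for which the
ratio bound of Delsarte and Hoffman is sharp. Weighting conjugacy classes in
that bound is an idea of Ellis, Friedgut and Pilpel \cite{EFP}, and classes
with a long cycle were already employed there and in \cite{El12,ES23}. It is
the closed form of our weights that allows us to reach all $n$ and~$t$.
\medskip

Our second result describes the case of equality. It contains the conjecture of
Ernst and Schmidt, and shows that $n$ need not even be large compared to~$t$:

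\begin{thmA}   \label{thmA:unique}
 In the situation of Theorem~\ref{thmA:bound} assume that $n\ge4$ and
 $$q^{\max\{1,\,n/2-2\}}\ge 4n^{11}.$$
 Then the intersecting sets of size $|P|$ are precisely the cosets of the
 stabilisers in $G$ of subspaces of dimension $t$ or $n-t$.
\end{thmA}

The hypothesis holds for all $q$ when $n\ge180$, and it excludes only finitely
many pairs $(n,q)$ with $n\ge4$. For these we do not determine the extremal
sets. Besides the character values, the proof needs a general criterion which
forces extremal intersecting sets to be cosets of subgroups (see
Theorem~\ref{thm:coset}). It applies to arbitrary transitive actions and might
be useful elsewhere.
\medskip

Finally, the Murnaghan--Nakayama rule for symbols from \cite{LM16} allows us to
treat the rank~3 actions of the other classical groups:

\begin{thmA}   \label{thmA:polar}
 There is an absolute constant $n_0$ such that the following holds for all
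 $n\ge n_0$ and all $q$. Let $G$ be one of $\Sp_{2n}(q)$, $\SO_{2n+1}(q)$ with
 $q$ odd, $\SO_{2n}^\pm(q)$ or $\GU_n(q)$, acting on the singular
 $1$-dimensional subspaces of its natural module, with point stabiliser $P$.
 Then every intersecting set in $G$ has size at most $|P|$. For
 $G=\SO_{2n}^\pm(q)$ equality only holds for cosets of point stabilisers.
\end{thmA}

Here $\SO_{2n}^\pm(q)$ denotes the group of rational points of the connected
orthogonal group, also for even $q$.
\medskip

Section~\ref{sec:weights} deals with arbitrary transitive actions and reduces
both questions to the construction of a suitable class function. In
Section~\ref{sec:MN} we compute the required character values of $\GL_n(q)$,
see Theorem~\ref{thm:mean}. From these we derive Theorems~\ref{thmA:bound}
and~\ref{thmA:unique} in Section~\ref{sec:linear}. The proof of
Theorem~\ref{thmA:polar} is given in Section~\ref{sec:polar}.

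\section{Weight functions and intersecting sets}   \label{sec:weights}

In this section $G$ is any finite group acting transitively on a set $\Omega$
of size $N\ge2$. We write $\pi$ for the permutation character and $\Irr(\pi)$
for the set of its irreducible constituents. We first recall the ratio bound
and then investigate the sets attaining it.

\subsection{The ratio bound}   \label{subsec:ratio}
We identify functions on $G$ with elements of $\CC G$ and put
$\|a\|^2:=\sum_{g\in G}|a(g)|^2$. For $\chi\in\Irr(G)$ let $a_\chi$ be the
component of $a$ in the minimal two-sided ideal belonging to $\chi$, and set
$$Ea:=\sum_{\chi\in\Irr(\pi)}a_\chi.$$
So $E$ is an orthogonal projection which commutes with translations. For
functions $w,\chi$ on a finite group we abbreviate
$w[\chi]:=\sum_g w(g)\chi(g)$.

By a \emph{weight function} we mean a real class function $w$ on $G$, invariant
under inversion, such that
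\begin{enumerate}[\rm(1)]
 \item $w(g)=0$ whenever $g$ has a fixed point on $\Omega$; and
 \item $w[1_G]=N-1$, and $w[\chi]=-\chi(1)$ for all $1_G\ne\chi\in\Irr(\pi)$.
\end{enumerate}
Multiplication by $w$ acts on the ideal belonging to $\chi$ as the real scalar
$w[\chi]/\chi(1)$. If $a$ is a real function supported on an intersecting set,
then $\sum_{g,h}a(g)a(h)w(g^{-1}h)=0$ by~(1). Adding $\|a\|^2$ to both sides
and using~(2) we obtain
\begin{equation}   \label{eq:basic}
 \|a\|^2=\frac{N}{|G|}\Big(\sum_{g\in G}a(g)\Big)^2
   +\sum_{\chi\notin\Irr(\pi)}\Big(1+\frac{w[\chi]}{\chi(1)}\Big)\|a_\chi\|^2.
\end{equation}
This yields the following standard form of the ratio bound (see e.g.\
\cite{EFP,GM16}):

\begin{prop}   \label{prop:ratio}
 Let $w$ be a weight function with $w[\chi]\ge-\chi(1)$ for all
 $\chi\in\Irr(G)\setminus\Irr(\pi)$. Then any intersecting set $\cF$ satisfies
 $|\cF|\le|G|/N$. If all inequalities for $w$ are strict and $|\cF|=|G|/N$,
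 then $E1_\cF=1_\cF$.
\end{prop}

\begin{proof}
Take for $a$ the characteristic function $1_\cF$ in~\eqref{eq:basic}. The left
hand side is $|\cF|$, the first term on the right is $N|\cF|^2/|G|$, and the
other terms are non-negative. In the case of equality they must all vanish.
\end{proof}

\subsection{Sets attaining the bound}   \label{subsec:equality}
For an endomorphism $M$ of a finite-dimensional Hilbert space and $m>0$ we
write $\tr|M|^m$ for the sum of the $m$th powers of its singular values.

\begin{lem}   \label{lem:trilinear}
 Let $V_1,V_2,V_3$ be irreducible unitary representations of $G$, let $M_i$ be
 a linear endomorphism of $V_i$, and let $v\in V_1\otimes V_2\otimes V_3$ be a
 $G$-invariant unit vector. Then
 $$\big|\langle(M_1\otimes M_2\otimes M_3)v,v\rangle\big|
   \le\prod_{i=1}^3\Big(\frac{\tr|M_i|^3}{\dim V_i}\Big)^{1/3}.$$
\end{lem}

\begin{proof}
Let $(\alpha_a)$, $(\beta_b)$, $(\gamma_c)$ be the singular values of
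$M_1,M_2,M_3$. The right and the left singular vectors give two orthonormal
bases of the tensor product. Let $v_{abc}$ and $v'_{abc}$ be the coordinates
of $v$ in these. Then the left hand side is at most
$$\sum_{a,b,c}\alpha_a\beta_b\gamma_c\,x_{abc},\qquad\text{where }
  x_{abc}:=\tfrac12\big(|v_{abc}|^2+|v'_{abc}|^2\big).$$
The partial trace over $V_2\otimes V_3$ of the projection onto $\CC v$ commutes
with $G$, so it is scalar by Schur's lemma. Hence
$\sum_{b,c}x_{abc}=1/\dim V_1$ for every $a$, and similarly for the other two
indices. Now apply H\"older's inequality with respect to the probability
distribution $(x_{abc})$.
\end{proof}

The next proof estimates what in additive combinatorics is called the energy of
a set, see \cite[Chap.~2]{TV06}.

\begin{thm}   \label{thm:coset}
 Let $R$ be the number of orbits of $G$ on $\Omega^3$ and
 $0<\eps\le1/(4R^2)$. Assume that there is a weight function $w$ with
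 $$|w[\chi]|\le\eps\,\chi(1)\qquad
   \text{for all }\chi\in\Irr(G)\setminus\Irr(\pi).$$
 Then any intersecting set $\cF$ of size $|G|/N$ is a coset of a subgroup
 $K\le G$, and all constituents of the permutation character of $G$ on $G/K$
 lie in $\Irr(\pi)$.
\end{thm}

\begin{proof}
Note that $R\ge4$, so $\eps\le1/64$. Put $f:=1_\cF$. By
Proposition~\ref{prop:ratio} we have $Ef=f$.

(a) Let $\cA\subseteq\cF$ with $|\cA|=p|\cF|$. The function $a:=1_\cA-pf$ is
supported on $\cF$ and has sum zero. Thus~\eqref{eq:basic} gives
$\|a\|^2\le(1+\eps)(\|a\|^2-\|Ea\|^2)$, whence $\|Ea\|^2\le\eps\|a\|^2$. This
means that
\begin{equation}   \label{eq:subset}
 \|E1_\cA-pf\|^2\le\eps\,p(1-p)|\cF|.
\end{equation}

(b) For $b\in G$ let $p(b):=|\cF\cap\cF b^{-1}|/|\cF|$. Both
$\cA:=\cF\cap\cF b^{-1}$ and $\cA b$ are subsets of $\cF$. Translating
\eqref{eq:subset} for $\cA$ by $b$, and comparing with \eqref{eq:subset} for
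$\cA b$, we find
$$2p(b)^2(1-p(b))|\cF|=p(b)^2\|1_{\cF b}-f\|^2\le4\eps\,p(b)(1-p(b))|\cF|.$$
So either $p(b)=1$ or $p(b)\le2\eps$. The elements of the first kind form the
subgroup $K:=\{b\mid\cF b=\cF\}$, and $\cF$ is a union of $r:=|\cF|/|K|$ left
cosets of $K$. As $\sum_bp(b)=|\cF|$ it follows that
\begin{equation}   \label{eq:energy}
 \frac1{|\cF|}\sum_{b\in G}p(b)^2\le\frac1r+2\eps.
\end{equation}

(c) For $\chi\in\Irr(\pi)$ choose a unitary representation $\rho_\chi$
affording $\chi$ and set
$$M_\chi:=\frac1{|\cF|}\sum_{g\in\cF}\rho_\chi(g),\qquad
  S_m:=\sum_{\chi\in\Irr(\pi)}\frac{\chi(1)}N\,\tr|M_\chi|^m,$$
where $\tr|M|^0$ is to be read as $\rk(M)$. Since $Ef=f$, Fourier inversion
gives
\begin{equation}   \label{eq:fourier}
 f(g)=\sum_{\chi\in\Irr(\pi)}\frac{\chi(1)}N\,
      \tr\big(M_\chi\rho_\chi(g)^{-1}\big).
\end{equation}
The function $p$ also lies in the image of $E$, and
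$\sum_bp(b)\rho_\chi(b)=|\cF|M_\chi^*M_\chi$. So by Plancherel's formula
$S_2=1$, and $S_4$ is the left hand side of~\eqref{eq:energy}. The
Cauchy--Schwarz inequality now shows that
\begin{equation}   \label{eq:CS}
 \max\{S_3^2,\,1/S_0\}\le S_4\le\frac1r+2\eps.
\end{equation}

(d) The mean value of $f^3=f$ on $G$ is $1/N$. Using~\eqref{eq:fourier} this
becomes
$$\frac1N=\sum_{\chi,\chi',\chi''\in\Irr(\pi)}
  \frac{\chi(1)\chi'(1)\chi''(1)}{N^3}
  \sum_v\langle(M_\chi\otimes M_{\chi'}\otimes M_{\chi''})v,v\rangle,$$
where $v$ runs over an orthonormal basis of the $G$-invariants in the tensor
product. Altogether there are at most $\langle\pi^3,1_G\rangle=R$ summands. We
have $\tr|M_\chi|^3\le NS_3/\chi(1)$, so by Lemma~\ref{lem:trilinear} each
summand has absolute value at most
$$\big(\chi(1)\chi'(1)\chi''(1)\big)^{1/3}S_3/N^2\le S_3/N.$$
Hence $S_3\ge1/R$. By~\eqref{eq:CS} we get $4\eps\le1/r+2\eps$, that is,
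$r\eps\le1/2$.

(e) Now let $\cA\subseteq\cF$ be a single left coset of $K$, and let $k_\chi$
be the dimension of the space of $K$-fixed vectors of $\rho_\chi$. The function
$E1_\cA-f/r$ is orthogonal to $f$. So Plancherel's formula
and~\eqref{eq:subset} give
$$\frac{|K|}r\sum_{\chi\in\Irr(\pi)}\frac{\chi(1)}Nk_\chi=\|E1_\cA\|^2
  \le\frac{|\cF|}{r^2}+\eps\frac{|\cF|}r=\frac{|K|}r(1+r\eps).$$
As $M_\chi\rho_\chi(b)=M_\chi$ for all $b\in K$ we have
$\rk(M_\chi)\le k_\chi$. Thus $S_0\le1+r\eps\le3/2$ by~(d). A second
application of~\eqref{eq:CS} yields $1/r\ge2/3-2\eps>1/2$. So $r=1$ and $\cF$
is a coset of $K$. The last assertion holds since now $E1_K=1_K$.
\end{proof}

\section{Character values on elements with a long cycle}   \label{sec:MN}

In this section we determine the mean values of the irreducible characters of
$\GL_n(q)$ on certain elements which act irreducibly on a large subspace.

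\subsection{Lusztig restriction}   \label{subsec:restr}
Let $\bG$ be a connected reductive group with a Frobenius endomorphism $F$. We
need the observation in \cite[Prop.~3.1]{LM16} also for elements which are not
regular semisimple. In this generality it is well known, see e.g.\
\cite[Lemma~13.3]{TT20}.

\begin{prop}   \label{prop:restr}
 Let $\bL\le\bG$ be an $F$-stable Levi subgroup, and let $g\in\bL^F$ have
 semisimple part $g_s$ with $C_\bG^\circ(g_s)\le\bL$. Then for all
 $\chi\in\Irr(\bG^F)$,
 $$\chi(g)={}^*\!R_\bL^\bG(\chi)(g)
   =\sum_{\psi\in\Irr(\bL^F)}\langle\chi,R_\bL^\bG(\psi)\rangle\,\psi(g).$$
\end{prop}

\begin{proof}
We have $C_\bG^\circ(g_s)=C_\bL^\circ(g_s)$. So the Green function occurring in
the character formula \cite[Prop.~12.2(ii)]{DM} is the one of the identity
functor, which gives the first equality. The second one is adjunction.
\end{proof}

From now on we index Lusztig induction by the finite groups.

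\subsection{Characters of general linear groups}   \label{subsec:GL}
Let $\tG:=\GL_n(q)$. The following facts can be found in \cite[\S\S1--2]{FS82},
\cite[\S15.4]{DM} and \cite[13.8]{Ca}. The unipotent characters $\chi^\la$ of
$\tG$ are labelled by the partitions $\la\vdash n$, with $\chi^{(n)}$ the
trivial character. The degree of $\chi^\la$ is a monic polynomial in $q$ with
non-negative coefficients, of degree
$$A(\la):=\frac12\Big(n^2-\sum_i\la_i^2\Big).$$
In particular $\chi^\la(1)\ge q^{A(\la)}$. For $t\le n/2$ the permutation
character on $t$-dimensional subspaces is $\sum_{i=0}^t\chi^{(n-i,i)}$. So in
terms of Gaussian binomial coefficients
$$D_i:=\chi^{(n-i,i)}(1)=\qb ni-\qb n{i-1}\qquad(1\le i\le n/2).$$
We will use the estimate $\qb ni\le4q^{i(n-i)}$. Characters $\mu$ of
$\FF_q^\times$ are viewed as characters of general linear groups via the
determinant.

Let $n=k+d$ with $k\ge0$ and $d\ge k+2$, and consider the Levi subgroup
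$$L_k:=\GL_k(q)\times\FF_{q^d}^\times\le\tG.$$
By the Murnaghan--Nakayama rule, the constituents of $R_{L_k}^\tG(1)$ are
obtained by adding a $d$-hook to the partition $(k)$, with the sign given by
its leg length. Thus
\begin{equation}   \label{eq:MN}
 R_{L_k}^\tG(1)=\chi^{(n)}
  -\sum_{\substack{a+j=d-1\\ a>k,\ j\ge0}}(-1)^j\chi^{(a,k+1,1^j)}
  +\sum_{\substack{b+j=d\\ 1\le b\le k}}(-1)^j\chi^{(k,b,1^j)}.
\end{equation}

For $\theta\in\Irr(\FF_{q^d}^\times)$ let $e(\theta)$ be the length of its
orbit under the Galois group of $\FF_{q^d}/\FF_q$. So $e(\theta)=1$ if and only
if $\theta$ factors through the norm $\Nm:\FF_{q^d}^\times\to\FF_q^\times$.
Assume that $e:=e(\theta)>1$. Then the constituents of
$R_{L_k}^\tG(\mu\otimes\theta)$ lie in the Lusztig series of a semisimple
element with centraliser $\GL_k(q)\times\GL_{d/e}(q^e)$. Under Jordan
decomposition they correspond to the trivial character of the first factor and
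to the hook partitions of $d/e$ for the second, and they occur with
multiplicity $\pm1$. We call them characters \emph{of type $(k,e)$}. Such a
character $\chi$ satisfies
\begin{equation}   \label{eq:degree}
 \chi(1)\ge\qb nk\prod_{1\le j\le d,\ e\nmid j}(q^j-1).
\end{equation}
The eigenvalues of the semisimple element show that $\chi$ determines $k$, the
Galois orbit of $\theta$, and also $\mu$ if $k>0$, and that $\chi$ is not of
the form $\mu'\chi^\la$.

\subsection{Mean values}   \label{subsec:mean}
Fix $G$ with $\SL_n(q)\le G\le\tG$, and let $n=k+d$ be as before, with $d\ge3$.
Each fibre of $\Nm$ has more than $q^{d-1}$ elements, while the proper
subfields of $\FF_{q^d}$ containing $\FF_q$ together have at most
$2q^{\lfloor d/2\rfloor}\le q^{d-1}$ elements. So each fibre contains elements
of degree $d$ over $\FF_q$.

We define a random element of $G$ as follows. Choose $\delta\in\det(G)$ and
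$y\in\GL_k(q)$ uniformly and independently (with $\det(y)=1$ if $k=0$). Then
choose $s$ uniformly among the elements of degree $d$ over $\FF_q$ with
$\Nm(s)=\delta/\det(y)$. Finally, conjugate $(y,s)\in L_k$ by a uniformly
chosen element of $\tG$. Let $\nu_k$ be the resulting probability distribution.
It is a class function on $\tG$, supported on $G$ and invariant under
inversion.

\begin{thm}   \label{thm:mean}
 Let $\chi\in\Irr(\tG)$.
 \begin{enumerate}[\rm(a)]
  \item If $\chi=\mu\chi^\la$ with $\mu$ trivial on $G$, then $\nu_k[\chi]$ is
   the coefficient of $\chi^\la$ in~\eqref{eq:MN}.
  \item If $\chi$ is of type $(k,e)$, then $|\nu_k[\chi]|\le e$. If moreover
   $(q,d)$ is one of $(2,3)$, $(2,4)$ or $(3,4)$, then $|\nu_k[\chi]|\le e/4$.
  \item In all other cases $\nu_k[\chi]=0$.
 \end{enumerate}
\end{thm}

\begin{proof}
The eigenvalues of $s$ are pairwise distinct and have degree $d>k$ over
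$\FF_q$, so none of them is an eigenvalue of $y$. Hence
Proposition~\ref{prop:restr} applies to $(y,s)\in L_k$, and
$$\nu_k[\chi]=\sum_{\psi,\theta}\langle\chi,R_{L_k}^\tG(\psi\otimes\theta)
  \rangle\,m(\psi,\theta),$$
where $\psi\otimes\theta$ runs over $\Irr(L_k)$ and $m(\psi,\theta)$ is the
mean value of $\psi(y)\theta(s)$. The distribution of $(y,s)$ is invariant
under multiplication by $\SL_k(q)$. So $m(\psi,\theta)=0$ unless $\psi=\mu$
factors through the determinant.

First let $\theta=\mu'\circ\Nm$. Then
$\psi(y)\theta(s)=\mu'(\delta)\,(\mu/\mu')(\det y)$. This has mean value~1 if
$\mu'$ is trivial on $\det(G)$ and $\psi\otimes\theta$ is the restriction of
$\mu'$ to $L_k$, and mean value~0 otherwise. In the first case
$R_{L_k}^\tG(\psi\otimes\theta)=\mu'R_{L_k}^\tG(1)$. This proves~(a) and~(c).

For $\chi$ of type $(k,e)$ at most $e$ pairs $(\mu,\theta)$ contribute, each
with multiplicity $\pm1$. Here $\theta$ is non-trivial on the kernel of $\Nm$,
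so it sums to zero over each fibre. In the three listed cases the fibres have
$7$, $15$ and $40$ elements, of which at most $1$, $3$ and $8$ respectively
have degree less than $d$. So then $|m(\mu,\theta)|\le1/4$, and~(b) follows.
\end{proof}

\section{Intersecting sets in linear groups}   \label{sec:linear}

We now turn to Theorems~\ref{thmA:bound} and~\ref{thmA:unique}. So
$\SL_n(q)\le G\le\tG=\GL_n(q)$ acts on the set $\Omega$ of $t$-dimensional
subspaces of $\FF_q^n$, and $N=\qb nt$.

An element has a fixed point on $\Omega$ if and only if its characteristic
polynomial has a divisor of degree $t$. This condition does not change when $t$
is replaced by $n-t$. Thus all cosets named in Theorem~\ref{thmA:unique} are
intersecting, and we may and will assume that $t\le n/2$. For $n\le3$ the
action is 2-transitive, and Theorem~\ref{thmA:bound} is a special case of the
result of \cite{MST} quoted in the introduction. So let $n\ge4$. Then the
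unipotent characters of $\tG$ restrict to distinct irreducible characters of
$G$, and $\Irr(\pi)$ consists of the restrictions of the $\chi^{(n-i,i)}$ with
$0\le i\le t$.

\subsection{The weight function}   \label{subsec:weight}

\begin{thm}   \label{thm:weight}
 Let $n\ge4$ and $1\le t\le n/2$. Then
 $$w:=\sum_{k=0}^{t-1}D_{k+1}\,\nu_k$$
 is a weight function on $G$. For all $\chi\in\Irr(G)\setminus\Irr(\pi)$ we
 have
 $$\frac{|w[\chi]|}{\chi(1)}\le\min\{1,\,4nq^{-m}\},\qquad
   \text{where }m:=\max\{1,\,n/2-2\}.$$
\end{thm}

\begin{proof}
(a) For $k<t$ we have $d:=n-k\ge n/2+1$. So $d\ge3$, $d\ge k+2$ and $d>t$. The
invariant subspaces of an element in the support of $\nu_k$ have dimension at
most $k$ or at least $d$. Hence $w$ vanishes on all elements with a fixed point
on $\Omega$. Also, $w[1_G]=\sum_{i=1}^tD_i=N-1$.

Since $w$ is central in $\CC\tG$, the ratio $w[\chi]/\chi(1)$ for
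$\chi\in\Irr(\tG)$ equals the corresponding ratio for any constituent of
$\chi|_G$. By Theorem~\ref{thm:mean} it therefore suffices to consider the
unipotent characters of $\tG$ and those of type $(k,e)$ with $k<t$.

(b) Let $\la\ne(n)$. By~\eqref{eq:MN} we have $w[\chi^\la]=0$ unless
$\la=(a,b,1^j)$ with $a\ge b\ge1$ and $j\ge0$. Such a partition occurs in the
first sum for $k=b-1$ if $b\le t$, in the second sum for $k=a$ if $a<t$, and
nowhere else.

If $j=0$ then $a\ge n/2\ge t$. Thus $w[\chi^\la]=-D_b=-\chi^\la(1)$ for
$b\le t$, and $w[\chi^\la]=0$ for $b>t$. This shows that $w$ is a weight
function.

Now let $j\ge1$. Then $A(\la)=ab+aj+bj+\binom j2$. If $a\ge t$ we obtain
$$|w[\chi^\la]|\le\qb nb\le4q^{b(n-b)},\qquad\text{with }
  A(\la)-b(n-b)=aj+\binom j2.$$
If $a<t$ then
$$|w[\chi^\la]|\le D_b+D_{a+1}\le\qb n{a+1}\le4q^{(a+1)(n-a-1)},$$
with
$$A(\la)-(a+1)(n-a-1)=(b-1)(j-1)+a+\binom j2.$$
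Both differences are at least $a+j-1=n-b-1$, so
$|w[\chi^\la]|\le4q^{-(n-b-1)}\chi^\la(1)$. As $2b<n$ we have
$n-b-1\ge(n-1)/2$, and in particular $n-b-1\ge\max\{2,m\}$. This gives the
claim for unipotent characters.

(c) Let $\chi$ be of type $(k,e)$, so that only $\nu_k$ contributes to
$w[\chi]$. We have $D_{k+1}=\qb nk(q^d-q^{k+1})/(q^{k+1}-1)$. By
Theorem~\ref{thm:mean}(b) and~\eqref{eq:degree},
$$\frac{|w[\chi]|}{\chi(1)}\le Q:=e\,\frac{q^d-q^{k+1}}{q^{k+1}-1}
  \prod_{j\le d,\ e\nmid j}(q^j-1)^{-1},$$
and the ratio is at most $Q/4$ if $(q,d)\in\{(2,3),(2,4),(3,4)\}$.

If $d=3$ then $n=4$, $k=1$, $e=3$ and $Q=3q^2/(q^2-1)^2\le6/q^2$. This is less
than~1 for $q\ge3$ and less than~4 for $q=2$, so both bounds hold.

Now let $d\ge4$. Since $e\nmid d-1$ we have
$$Q\le\frac{eq}{(q-1)\Pi}\le\frac{2e}{\Pi},\qquad\text{where }
  \Pi:=\prod_{j\le d-2,\ e\nmid j}(q^j-1).$$
One of $d-2,d-3$ is not divisible by $e$, so $\Pi\ge q^{d-3}/2$ and
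$Q\le4nq^{3-d}\le4nq^{-m}$. It remains to establish the bound~1. If $d\ge5$ and
$e\ge3$ then $\Pi\ge(q^2-1)(q^{d-2}-1)\ge2d$. If $d\ge5$ and $e=2$ then
$\Pi\ge q^3-1>4$. So $Q\le1$ in both cases. Finally, for $d=4$ both $e=2$ and
$e=4$ lead to $Q\le2q/(q-1)^2$. This is less than~1 for $q\ge4$, and at most~4
for $q\in\{2,3\}$, as required.
\end{proof}

Theorem~\ref{thmA:bound} now follows from Proposition~\ref{prop:ratio}.

\subsection{The extremal sets}   \label{subsec:extremal}
In order to apply Theorem~\ref{thm:coset} we need two further observations.

\begin{lem}   \label{lem:triples}
 The group $G$ has at most $2(t+1)^5$ orbits on $\Omega^3$.
\end{lem}

\begin{proof}
A vector space with three subspaces is a representation of a quiver of type
$D_4$. It is a direct sum of indecomposable ones, and these are either
1-dimensional, or a plane with three distinct lines. There are five kinds of
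summands in which at least two of the subspaces are non-zero, and each occurs
at most $t$ times. Their multiplicities together with $n$ and $t$ determine the
remaining ones. So $\tG$ has at most $(t+1)^5$ orbits. The stabiliser of a
triple contains the scalars on a summand of dimension at most~2, so all squares
occur as determinants of its elements. Thus each $\tG$-orbit splits into at
most two $G$-orbits.
\end{proof}

\begin{lem}   \label{lem:parabolic}
 Let $H$ be a finite group with a split $BN$-pair of characteristic~$p$ and
 $P\le H$ a parabolic subgroup. Let $K\le H$ with $|K|=|P|$ be such that all
 irreducible constituents of $\CC[H/K]$ occur in $\CC[H/P]$. Then $K$ is
 parabolic.
\end{lem}

\begin{proof}
The index of $K$ is prime to $p$, so $K$ contains the unipotent radical $U$ of
some Borel subgroup $B$. By the Bruhat decomposition, $U$ and $B$ have the same
orbits on $H/P$. So they have the same fixed vectors in every constituent of
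$\CC[H/P]$, and hence in $\CC[H/K]$. As $U$ fixes the coset $K$, so does $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA:unique}]
As $t+1\le3n/4$, the number $R$ of orbits of $G$ on $\Omega^3$ satisfies
$2R\le n^5$ by Lemma~\ref{lem:triples}. So our hypothesis gives
$\eps:=4nq^{-m}\le n^{-10}\le1/(4R^2)$. By Theorems~\ref{thm:weight}
and~\ref{thm:coset} and Lemma~\ref{lem:parabolic}, an intersecting set of size
$|P|$ is a coset of a parabolic subgroup $K$ whose permutation character only
has constituents in $\Irr(\pi)$. If $\la\vdash n$ is formed by the block sizes
of $K$, then $\chi^\la|_G$ is such a constituent. So $\la$ has at most two
parts, and $|G:K|=\qb nt$ forces $\la=(n-t,t)$.
\end{proof}

\begin{rem}
(a) Theorem~\ref{thmA:bound} carries over to any permutation group on $\Omega$
containing $\PSL_n(q)$, for example to groups of semilinear maps. Indeed, the
intersection of an intersecting set with a left coset of $\PSL_n(q)$ is a
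translate of an intersecting set in $\PSL_n(q)$. \par
(b) One may also require that any two elements of $\cF$ agree pointwise on a
$t$-dimensional subspace. That is a different problem, for which we refer to
\cite{EKL,ES23}.
\end{rem}

\section{An application to polar spaces}   \label{sec:polar}

In this section $G$ is one of the groups in Theorem~\ref{thmA:polar} and
$\Omega$ is the set of singular points. Then $N<q^{2n}$, and
$\pi=1_G+\rho+\rho'$ with unipotent characters $\rho,\rho'$. Throughout, $n$ is
sufficiently large and all implied constants are absolute.

\subsection{Characters of small degree}   \label{subsec:small}
We fix a sufficiently large absolute constant $c$ and call $\chi\in\Irr(G)$
\emph{small} if $\chi(1)<q^{3n-c}$. For symbols and their hooks and cohooks we
use the conventions of \cite[\S3.2]{LM16}.

\begin{lem}   \label{lem:small}
 The label of a non-trivial small unipotent character of $G$ is among the
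 following:
 \begin{enumerate}[\rm(1)]
  \item $\binom{1\ n}{0}$, $\binom{0\ n}{1}$, $\binom{0\ 1}{n}$,
   $\binom{0\ 1\ n}{-}$ in types $B_n$ and $C_n$;
  \item $\binom{1\ n}{0\ 1}$, $\binom{n-1}{1}$ in type $D_n$;
  \item $\binom{1\ \,n-1}{-}$, $\binom{0\ 1\ n}{1}$ in type ${}^2\!D_n$;
  \item $(n-1,1)$, $(n-2,2)$, $(n-2,1^2)$ for $\GU_n(q)$.
 \end{enumerate}
\end{lem}

\begin{proof}
We use the degree formulae in \cite[13.8]{Ca}. Consider a symbol with entries
$x_1\le\ldots\le x_k$, in which $0$ is not repeated, and put
$a_i:=x_i-\lfloor(i-1)/2\rfloor$. Then $a_i\ge0$, $\sum a_i=n$,
$a_{i+2}\ge a_i$, $a_{i+1}\ge a_i-1$, and $a_i\ge1$ for even $i$. Writing
$\max a_i=n-l$ we thus have $k\le2l+3$. With $\Phi^+$ the set of positive
roots, the character degree is a polynomial in $q$ of degree
$$A=|\Phi^+|-\sum_ia_i^2+\sum_{i\text{ even}}a_i\ \ge\ n^2-\sum_ia_i^2-l-1.$$
Its value is at least $q^{A-O(k)}$, since each entry contributes at most one
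product $\prod_j(1-q^{-j})>1/4$ over distinct $j$, and the power of~2 in the
denominator is at most $2^k$. For $l\ge3$ we use $\sum a_i^2\le n(n-l)$, and
for $l=2$ we use $\sum a_i^2\le(n-2)^2+4$. In both cases the degree is at least
$q^{3n-O(1)}$. The symbols with $l=1$ are the listed ones.

For $\GU_n(q)$ and $\la_1=n-l$ the hook formula in the same way gives the lower
bound $q^{A(\la)-O(l)}$, and $A(\la)\ge\max\{l(n-l),\,ln/2\}$. So $l\le2$ for
small characters.
\end{proof}

\subsection{Weight functions}   \label{subsec:polarweights}
We use maximal tori $T=T_1\times T_2$ of $G$, where $T_1$ is the cyclic torus
belonging to a cycle of length at least $n-2$, and $T_2$ is a product of at
most two cyclic groups of order $q+1$. Let $Z\le\Irr(T_1)$ consist of the
characters of order at most~2 in the symplectic and orthogonal cases, and of
those factoring through the determinant in the unitary case.

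All but $q^{n/2+O(\log n)}$ elements of $T_1$ have pairwise distinct
eigenvalues on the subspace belonging to $T_1$, none of them in $\FF_{q^2}$. So
every coset of the common kernel of $Z$ contains such elements. We choose such
a coset uniformly, and then such an element $s_1$ uniformly in it. Then all
non-trivial characters in $Z$ have mean value zero. Independently we choose
$s_2\in T_2$. Unless stated otherwise this is done uniformly. Let $\nu_T$ be
the distribution of a random conjugate of $s=(s_1,s_2)$. In all cases below,
$\nu_T$ is invariant under inversion, and $s$ is regular semisimple, fixes no
singular point, and satisfies $|C_G(s)|\le q^{n+2}$.

\begin{lem}   \label{lem:nonunip}
 Let $\chi\in\Irr(G)$ be small. Then
 $$\nu_T[\chi]=\sum_{\theta_2\in\Irr(T_2)}
   \langle\chi,R_T^G(1\otimes\theta_2)\rangle\,m(\theta_2),$$
 where $m(\theta_2)$ is the mean value of $\theta_2(s_2)$. In particular, if
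 $s_2$ is uniformly distributed and $\chi$ is not unipotent, then
 $\nu_T[\chi]=0$.
\end{lem}

\begin{proof}
Apply Proposition~\ref{prop:restr} to the torus $T$, and let
$\theta=\theta_1\otimes\theta_2\in\Irr(T)$. If $1\ne\theta_1\in Z$ then
$\theta(s)$ has mean value zero. Let $\theta_1\notin Z$ and consider the
corresponding semisimple element in the dual group. In the symplectic and
orthogonal cases at most two of its eigenvalues are $\pm1$, so its centraliser
only has components of type $A$. In the unitary case all of its eigenvalues
have multiplicity at most $n/2+2$. By Jordan decomposition, all constituents of
$R_T^G(\theta)$ then have degree at least $q^{n^2/4-O(n)}$, so they are not
small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA:polar}]
We will construct a weight function $w$ as a linear combination of
distributions $\nu_T$, with coefficients whose absolute values add up to at
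most $3N$. As $|\chi(s)|^2\le|C_G(s)|$, any $\chi\in\Irr(G)$ which is not small
then satisfies
\begin{equation}   \label{eq:large}
 |w[\chi]|\le3Nq^{n/2+1}\le q^{c+3-n/2}\chi(1).
\end{equation}
By Proposition~\ref{prop:ratio} it thus suffices to arrange that $w[\chi]\ge0$
for all small $\chi\notin\Irr(\pi)$.

(a) Let $G$ be symplectic or orthogonal. We take the tori $T,T'$ given in
Table~\ref{tab:tori}, labelled by pairs of partitions as in \cite[\S2.1]{LM16}.
A non-trivial factor $T_2$ only occurs in types $D_n$ and ${}^2\!D_n$. It acts
on an anisotropic plane, so $s$ is regular and fixes no singular point even
when $s_2=\pm1$.

\begin{table}[htbp]
\caption{Characters and tori for symplectic and orthogonal groups}
\label{tab:tori}
\[\renewcommand{\arraystretch}{1.5}
\begin{array}{|l|cc|cc|}
\hline
 \text{type}& \rho& \rho'& T& T'\\
\hline
 B_n,\ C_n& \binom{1\ n}{0}& \binom{0\ n}{1}& ((n),-)& (-,(n))\\
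 D_n& \binom{1\ n}{0\ 1}& \binom{n-1}{1}& ((n),-)& (-,(n-1,1))\\
 {}^2\!D_n& \binom{1\ \,n-1}{-}& \binom{0\ 1\ n}{1}& ((n-1),(1))& (-,(n))\\
\hline
\end{array}\]
\end{table}

By \cite[Thm.~3.3]{LM16}, the value of a unipotent character at a regular
element in a torus of type $(\la,\mu)$ is the signed number of ways to remove
successively from its symbol hooks of the lengths $\la_i$ and cohooks of the
lengths $\mu_i$. The symbol of $\rho'$ has no hook whose length is the long
part for $T$, and the symbol of $\rho$ has no cohook whose length is the long
part for $T'$. As $\pi(s)=0$, the pair $(\rho(s),\rho'(s))$ hence equals
$(-1,0)$ for $s\in T$ and $(0,-1)$ for $s\in T'$. So
$$w:=\rho(1)\,\nu_T+\rho'(1)\,\nu_{T'}$$
is a weight function. In types $B_n$ and $C_n$ the same rule shows that
$\binom{0\ 1}{n}$ takes the values $1,0$, and $\binom{0\ 1\ n}{-}$ the values
$0,1$, on our elements of $T,T'$. By Lemmas~\ref{lem:small}
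and~\ref{lem:nonunip} we have $w[\chi]=0$ for all other small
$\chi\notin\Irr(\pi)$. This proves the bound.

(b) In types $D_n$ and ${}^2\!D_n$ we have just seen that $w[\chi]=0$ for all
small $\chi\notin\Irr(\pi)$. By Witt's theorem, the number of orbits on
$\Omega^3$ is bounded independently of $n$ and $q$. So by~\eqref{eq:large},
Theorem~\ref{thm:coset} applies for large $n$. By Lemma~\ref{lem:parabolic} an
intersecting set of size $|P|$ is then a coset of a parabolic subgroup of index
$N$. The only proper parabolic subgroups of index less than $q^{2n}$ are the
point stabilisers.

(c) Finally let $G=\GU_n(q)$. Here $\rho,\rho'$ are labelled by $(n-2,1^2)$ and
$(n-2,2)$. Let $\nu^{(0)},\nu^{(1)},\nu^{(2)}$ be the distributions for the
tori of cycle types $(n)$, $(n-1,1)$ and $(n-2,1^2)$. In the last case
$T_2=C\times C$, with $C$ cyclic of order $q+1$, and we take $s_2=(zx,x)$. Here
$x\in C$ is uniform, and independently $z$ is obtained by first choosing a
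coset of the subgroup of squares in $C$, and then an element $z\ne1$ in it,
both uniformly.

The unipotent character labelled by $\la$ takes the value
$(-1)^{A(\la)}\varphi^\la(\sigma)$ on regular elements in a torus of type
$\sigma\in\fS_n$, where $\varphi^\la\in\Irr(\fS_n)$ (see \cite[\S2]{FS82}).
Thus the mean values are
$$\begin{array}{c|ccc}
 & (n-1,1)& (n-2,1^2)& (n-2,2)\\
\hline
 \nu^{(0)}& (-1)^n& -1& 0\\
 \nu^{(1)}& 0& 0& -1\\
 \nu^{(2)}& (-1)^{n-1}& 0& -1
\end{array}$$
and
$$w:=\rho(1)\big(\nu^{(0)}-\nu^{(1)}+\nu^{(2)}\big)+\rho'(1)\,\nu^{(1)}$$
is a weight function, with $w[\chi]=0$ for the character labelled by $(n-1,1)$.

Let $\chi$ be small and not unipotent. By Lemma~\ref{lem:nonunip} only
$\nu^{(2)}$ contributes to $w[\chi]$. Our choice of $s_2$ ensures that for
$\theta_2\ne1$ we have $m(\theta_2)=0$ unless $\theta_2=\eta\otimes\eta^{-1}$
with $\eta^2\ne1$, in which case $m(\theta_2)<0$. For such $\theta_2$ the
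corresponding semisimple element has centraliser
$L=\GU_{n-2}(q)\times C\times C$, and $|G:L|_{p'}\ge q^{2n-O(1)}$ for the
characteristic~$p$. Non-trivial unipotent characters of $\GU_{n-2}(q)$ have
degree at least $q^{n-O(1)}$. So a small constituent of
$R_T^G(1\otimes\theta_2)$ corresponds to the trivial character of $L$. It has
multiplicity $-1$, as the $\FF_q$-ranks of $G$ and $L$ differ by one. Hence
$w[\chi]\ge0$, which completes the proof.
\end{proof}

\begin{rem}
It is natural to ask for the analogue of Theorem~\ref{thmA:bound} for totally
singular subspaces of any dimension $t$. The constituents of $\pi$ then depend
on two parameters, and we have not been able to find a suitable weight
function in that generality.
\end{rem}

\end{document}
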